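# The characteristic times of segmented LRU caches: uniqueness for Poisson requests and bistability for renewal requests

Claude

*Autonomous unpublished manuscript*

**Abstract.** The policy LRU(m), or segmented LRU, maintains a cache as a tower of $h$ lists. Gast and Van Houdt approximated it by a system of $h$ timers, determined by $h$ coupled equations. They put forward the claim that this approximation is asymptotically exact, for Poisson and more generally for Markovian requests.

For Poisson requests, we prove that the equations have exactly one solution, for every number of lists, all list sizes and all popularities. For Markovian requests, we show that the claim fails. With two lists and identically distributed phase-type renewal requests, the equations can have two solutions, with hit probabilities close to $1/2$ and $2/3$. The actual cache can follow either solution for a time exponential in its size.

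We also obtain two results on the steady state of large caches under Poisson requests. The approximation is exact when there are two classes of popularity. For general popularities, LRU(m) is asymptotically at least as good as LRU.

*AMS 2020 subject classifications.* Primary 60K35, 68W40; secondary 60F05, 68M20.

*Key words and phrases.* Segmented LRU, characteristic time, law of large numbers, metastability.

## 1. Introduction

We study a cache that stores some of $n$ items in $h$ ordered lists of fixed sizes. A requested item that is not in the cache is put at the head of the first list. A requested item that is in the cache is promoted to the head of the next list, and the last item of that list is demoted to make room. In the top list, a requested item simply moves to the head. This policy is called LRU(m). For $h=1$ it is the least-recently-used (LRU) rule. For $h=2$ it is the segmented LRU of Karedla, Love and Wherry [14], and the case $h=4$ was proposed for photo caching by Huang et al. [12].

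The large LRU cache is well understood. Fagin [4] showed that, under independent requests, it behaves as if each item were kept for a deterministic *characteristic time* after its last request. The approximation was rediscovered by Che, Tung and Wang [3] and further justified by Fricker, Robert and Roberts [6]. Barrera and Fontbona [1] computed the transient and stationary limits under a law of large numbers for the request rates. Jiang, Nain and Towsley [13] proved exactness for independent stationary request processes. Garetto, Leonardi and Martina [7] applied the same heuristic to many other policies.

Less is known when there are several lists. If the lists are managed by random replacement or by FIFO, the stationary law has a product form; see Gast and Van Houdt [8]. No such formula is available for LRU(m). In [9], Gast and Van Houdt proposed an approximation with one timer $T_\ell$ per list, where the timers are chosen so that
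$$
\text{expected number of items in list }\ell=\text{size of list }\ell,\qquad \ell=1,\dots,h. \tag{1.1}
$$
Their approximation is defined for Markovian arrival processes, which include Poisson and phase-type renewal processes. They supported the claim of asymptotic exactness by simulations and by a theorem on the transient regime. For Poisson requests, that regime converges to the solution of a deterministic system whose fixed points correspond to (1.1). To our knowledge, it has remained open whether (1.1) determines the timers, and whether it describes the cache in the long run.

In this article we settle the first question, and we answer the second negatively in the Markovian setting of [9].

For Poisson requests, (1.1) always has exactly one solution. The map from timers to expected list sizes is in fact a diffeomorphism. Its Jacobian is a mixture of nonsymmetric matrices, so the convexity argument available for product-form policies does not apply. We show that suitable combinations of consecutive equations turn the Jacobian into a diagonally dominant matrix.

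For phase-type renewal requests, uniqueness fails already with two lists and statistically identical items. The cache itself then has two phases with different hit ratios, and each lasts for an exponentially long time.

We then return to the actual cache under Poisson requests. We prove that (1.1) is exact in steady state, for any number of lists, when the rates take two values. For general rates, we prove that segmenting an LRU cache cannot increase its limiting miss probability. This complements the comparison of LRU with FIFO by van den Berg and Gandolfi [2]. We do not prove steady-state exactness for Poisson requests with three or more distinct rates.

Section 2 defines the cache and its timer approximation. Section 3 contains the four theorems, with some consequences and examples. They are proved in Section 4, and Section 5 discusses what remains open.

Throughout, $a\wedge b$ is the minimum of $a$ and $b$, $\delta_x$ is the unit mass at $x$, and $\partial_j$ is the derivative with respect to $T_j$.

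## 2. Preliminaries and notation

The lists are numbered $1,\dots,h$ and have sizes $M_1,\dots,M_h\ge1$. They are always full, and $M_0=n-M_1-\dots-M_h\geq 1$ items lie outside the cache. The *level* $L_i(t)$ of item $i$ is the number of its list at time $t$, or $0$ if it is outside. A request for an item of level $\ell$ has the following effect.

- If $\ell=0$, the request is a *miss*. The item goes to the head of list $1$, and the last item of list $1$ leaves the cache.
- If $1\le \ell<h$, the request is a *hit*. The item goes to the head of list $\ell+1$, and the last item of list $\ell+1$ goes to the head of list $\ell$.
- If $\ell=h$, the request is a hit, and the item re-enters list $h$ at its head.

Different items are requested according to independent point processes. Levels are right continuous, and a request at time $t$ sees the state at $t-$.

In the *timer model* of [9], the items do not interact. Fix $T\in(0,\infty)^h$. A request sends an item from level $\ell$ to level $(\ell+1)\wedge h$. An item that has spent a time $T_\ell$ at level $\ell\ge1$ without a request drops to level $\ell-1$.

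Let $\Phi_\ell(T)$ be the stationary expected fraction of items at level $\ell$, and put $\Phi=(\Phi_1,\dots,\Phi_h)$. With $m_\ell=M_\ell/n$, the equations (1.1) read
$$
\Phi(T)=m. \tag{2.1}
$$
The vector $m=(m_1,\dots,m_h)$ lies in the open simplex
$$
\Delta=\{m\in(0,1)^h:\ m_0:=1-m_1-\dots-m_h>0\}.
$$

The following formulas are special cases of those in [9]. We recall their derivation.

**Proposition 2.1.**

(a) *Suppose that an item has Poisson requests of rate $p$. Its stationary level in the timer model has the law*
$$
\pi_\ell(p,T)=\frac{W_\ell}{W_0+\dots+W_h},\qquad W_0=1,\quad W_\ell=w_1\cdots w_\ell,\quad w_\ell=e^{pT_\ell}-1. \tag{2.2}
$$

(b) *Let $h=2$. Suppose that all items have renewal requests, with a continuous gap law $Q$ of finite mean and support $[0,\infty)$. Let $\Gamma_Q$ be the distribution function of the stationary age, that is, of the time since the last request. Then the hit probability in the timer model is*
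$$
H=\frac{Q([0,T_1])}{Q([0,T_1])+Q((T_1+T_2,\infty))},
$$
*and*
$$
\Phi_1=(1-H)\Gamma_Q(T_1)+H\bigl(\Gamma_Q(T_1+T_2)-\Gamma_Q(T_2)\bigr),\qquad \Phi_2=H\,\Gamma_Q(T_2). \tag{2.3}
$$

*Proof.* (a) The item moves from level $\ell-1$ to level $\ell$ at rate $p\pi_{\ell-1}$. A timer started at level $\ell$ runs for a mean time $(1-e^{-pT_\ell})/p$ and expires with probability $e^{-pT_\ell}$. The reverse moves therefore occur at rate $p\pi_\ell/w_\ell$. Equating the two rates gives (2.2).

(b) A miss is followed by a hit when the next gap is shorter than $T_1$. A hit is followed by a miss when the next gap is longer than $T_1+T_2$. The outcomes thus form a two-state Markov chain with stationary hit probability $H$. At a fixed time, the outcome of the last request is independent of the age. This gives (2.3). ∎

For Poisson requests whose rates have empirical law $P$, we obtain
$$
\Phi_\ell(T)=\int\pi_\ell(p,T)\,P(dp),\qquad \ell=0,\dots,h. \tag{2.4}
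$$
We use (2.4) to define $\Phi$ for every probability measure $P$ on $(0,\infty)$. Since $\pi_\ell=w_\ell\pi_{\ell-1}$,
$$
\Phi_\ell\le\int(1\wedge w_\ell)\,dP,\qquad \Phi_{\ell-1}\le\int(1\wedge w_\ell^{-1})\,dP,\qquad 1\le \ell\le h. \tag{2.5}
$$

## 3. Main results, examples and consequences

Our first result shows that the approximation is always well defined for Poisson requests.

**Theorem 3.1.** *For every $h\ge1$ and every probability measure $P$ on $(0,\infty)$, the map $\Phi$ given by (2.4) is a $C^1$ diffeomorphism from $(0,\infty)^h$ onto $\Delta$. In particular, for Poisson requests with arbitrary positive rates, (2.1) has exactly one solution.*

We denote this solution by $T(P,m)$.

The Poisson assumption cannot be dropped. Let $Q_\nu$ be the mixture, with equal weights, of three Erlang laws of order $\nu$ and respective means $1/\nu$, $1$ and $5$. This is a phase-type law.

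**Theorem 3.2.** *Let $h=2$, $M_1=7n/30$ and $M_2=n/3$, where $n$ is a multiple of $30$. Let the items be requested according to independent stationary renewal processes with gap law $Q_\nu$. For every $\varepsilon>0$ and every sufficiently large $\nu$, there is a $c>0$ such that the following holds both for $H=1/2$ and for $H=2/3$.*

(i) *The equations (2.1) have a solution whose hit probability is within $\varepsilon$ of $H$.*

(ii) *For all large $n$, there is a state of the cache at time $0$, depending only on the requests before time $0$, with the following property. With probability at least $1-e^{-cn}$, the proportion of hits among the requests in $(j,j+1]$ is within $\varepsilon$ of $H$ for every integer $0\le j\le e^{cn}$.*

**Corollary 3.1.** *In the setting of Theorem 3.2, let $\nu$ be large. Then (2.1) has a solution whose hit probability is not the limit of the stationary hit probability of the cache. Moreover, the Markov chain formed by the lists and the phases of the request processes has a mixing time at least exponential in $n$.*

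*Proof.* Take $\varepsilon<1/12$. The two solutions in (i) do not depend on $n$ and have different hit probabilities. This proves the first claim.

Let $j=\lfloor e^{cn}\rfloor$, and consider the event that the proportion of hits in $(j,j+1]$ is below $7/12$. It has probability at least $1-e^{-cn}$ from one of the two initial conditions, and at most $e^{-cn}$ from the other. By the Markov property, the two laws of the chain at time $j$ are at total variation distance at least $1-2e^{-cn}$. ∎

We now turn to large caches with Poisson requests. For the rates, we adopt the deterministic form of the law of large numbers condition of [1].

**Definition 3.1.** Fix $h$. A sequence of caches with Poisson rates $p_1,\dots,p_n>0$, which may depend on $n$, has *limit* $(P,m)$ if:

- the measures $P_n=n^{-1}\sum_i\delta_{p_i}$ converge weakly to a probability measure $P$ on $(0,\infty)$;
- their means converge to $\mu=\int p\,P(dp)<\infty$;
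- the vectors $m^{(n)}=(M_1,\dots,M_h)/n$ converge to some $m\in\Delta$.

**Corollary 3.2.** *If the caches have limit $(P,m)$, then $T(P_n,m^{(n)})\to T(P,m)$.*

*Proof.* The measures $P_n$ are tight on $(0,\infty)$. Hence (2.5) confines the vectors $T(P_n,m^{(n)})$ to a compact subset of $(0,\infty)^h$. The functions $\pi_\ell$ are bounded and jointly continuous, so every limit point solves the equations for $(P,m)$. Theorem 3.1 identifies that limit point. ∎

The miss probability of the actual cache at time $t$ is
$$
q_n(t)=\frac{\sum_ip_i\,\mathbb P(L_i(t)=0)}{\sum_ip_i}.
$$
In the next two theorems, the initial states are arbitrary but independent of the future requests, and $t_n$ is any sequence tending to infinity. Both theorems therefore cover the stationary regime.

**Theorem 3.3.** *Suppose that the caches have limit $(P,m)$ and that every rate equals one of two fixed values $p\neq p'$, each of positive mass under $P$. Let $T=T(P,m)$. For $r\in\{p,p'\}$, the proportion of the items of rate $r$ that have level $\ell$ at time $t_n$ converges in probability to $\pi_\ell(r,T)$. In particular,*
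$$
q_n(t_n)\longrightarrow\frac1\mu\int r\,\pi_0(r,T)\,P(dr).
$$

**Theorem 3.4.** *Suppose that the caches have limit $(P,m)$, and define $T_0$ by $\int e^{-pT_0}P(dp)=m_0$. Then*
$$
\limsup_{n\to\infty}q_n(t_n)\le\frac1\mu\int p\,e^{-pT_0}\,P(dp). \tag{3.1}
$$

The right side of (3.1) is the limiting stationary miss probability of an LRU cache of the same total size; see [4] and [1, Section 3.1].

### 3.1. Examples

(1) If $P=\delta_p$, the solution of (2.1) is $T_\ell=p^{-1}\log(1+m_\ell/m_{\ell-1})$.

(2) Consider the Zipf rates $p_i=(i/n)^{-\alpha}$. Theorem 3.1 applies for every $n$ and $\alpha$. For $0<\alpha<1$, the rates satisfy Definition 3.1 with a Pareto law $P$. Theorem 3.4 then applies to every segmentation into a fixed number of lists of sizes proportional to $n$.

(3) In the hot/cold model, a fixed fraction of the items receives a fixed fraction of the requests. By Theorem 3.3, the timer approximation is exact in steady state for this model, whatever the number of lists.

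(4) The constants in Theorem 3.2 come from the limit of $Q_\nu$ as $\nu\to\infty$, which is $(\delta_0+\delta_1+\delta_5)/3$. In this limit each item is requested at rate $1/2$, and its age has distribution function
$$
\Gamma(x)=\begin{cases}x/3,&0\le x\le1,\\ (x+1)/6,&1\le x\le5,\\ 1,&x\ge5.\end{cases}
$$
Substitution in (2.3) gives $(\Phi_1,\Phi_2)=(7/30,1/3)$ at both of the points
$$
(T_1,T_2,H)=\left(\tfrac{14}{15},\,3,\,\tfrac12\right)\qquad\text{and}\qquad(T_1,T_2,H)=\left(\tfrac{16}{15},\,2,\,\tfrac23\right). \tag{3.2}
$$
We call them the *low* and the *high* phase. In the high phase, a newly admitted item survives a gap of length $1$. This reduces the number of misses, which in turn keeps items in list $1$ for longer.

## 4. Proofs of Theorems 3.1–3.4 and a uniform law of large numbers

### 4.1. Uniqueness

With the notation of (2.2), put
$$
g_j=\partial_j\log w_j=\frac{p}{1-e^{-pT_j}},\qquad F_j=\sum_{\ell<j}\pi_\ell,\qquad G_j=1-F_j.
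$$
Differentiating (2.2) gives
$$
\partial_j\pi_\ell=\begin{cases}g_jF_j\,\pi_\ell,&\ell\ge j,\\ -g_jG_j\,\pi_\ell,&\ell<j.\end{cases} \tag{4.1}
$$
The next lemma says that, at any given list, the timers above it act on more popular items than the timers below it do.

**Lemma 4.1.** *If $1\le j<k\le h$, then $g_kG_k/(g_jF_j)$ is nondecreasing in $p$.*

*Proof.* We have
$$
\frac{g_kG_k}{g_jF_j}=g_k\cdot\frac{w_j}{g_j}\cdot w_{j+1}\cdots w_k\cdot\frac{\sum_{\ell\ge k}W_\ell/W_k}{\sum_{\ell<j}W_\ell/W_{j-1}}.
$$
The function $g_k$ and all the functions $w_\ell$ increase with $p$. So does
$$
w_j/g_j=2(\cosh(pT_j)-1)/p.
$$
In the last fraction, the numerator is a sum of products of the $w_\ell$, and the denominator is a sum of products of their reciprocals. ∎

*Proof of Theorem 3.1.* By (4.1), $|\partial_j\pi_\ell|\le g_jF_j$. We have $g_j\le p+1/T_j$. Also, $F_j\le h/w_j$ once $p$ is so large that all $w_\ell\ge1$. The derivatives are therefore bounded in $p$, locally uniformly in $T$. Hence $\Phi$ is $C^1$ and may be differentiated under the integral sign.

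*The Jacobian is invertible.* Fix $T$ and $\ell\in\{1,\dots,h\}$. For $j\ne\ell$, define
$$
a_j(p)=\begin{cases}g_jF_j\,\pi_{\ell-1},&j<\ell,\\ g_jG_j\,\pi_{\ell-1},&j>\ell,\end{cases}
\qquad\qquad
\kappa_{\ell j}=\frac{\int a_jw_\ell\,dP}{\int a_j\,dP}.
$$
Both integrals are positive and finite, because $a_j=|\partial_j\pi_{\ell-1}|$ and $a_jw_\ell=|\partial_j\pi_\ell|$. For any constant $\kappa$, (4.1) gives
$$
\partial_j\Phi_\ell-\kappa\,\partial_j\Phi_{\ell-1}=
\begin{cases}(\kappa_{\ell j}-\kappa)\int a_j\,dP,&j<\ell,\\[2pt] (\kappa-\kappa_{\ell j})\int a_j\,dP,&j>\ell.\end{cases} \tag{4.2}
$$

Let $j<\ell<k$. The function $w_\ell$ increases with $p$, and $a_k/a_j$ is nondecreasing by Lemma 4.1. Apply Chebyshev's association inequality to these two functions, under the probability measure proportional to $a_j\,dP$. It yields $\kappa_{\ell j}\le\kappa_{\ell k}$. We can therefore choose $\kappa_\ell\in(0,\infty)$ such that
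$$
\kappa_{\ell j}\le\kappa_\ell\quad\text{for all }j<\ell,\qquad\qquad \kappa_\ell\le\kappa_{\ell k}\quad\text{for all }k>\ell.
$$

Having done this for each $\ell$, set $\lambda_h=1$ and $\lambda_\ell=\lambda_{\ell+1}\kappa_{\ell+1}$ for $\ell<h$. Consider the $h\times h$ matrix
$$
A_{\ell j}=\lambda_\ell\,(\partial_j\Phi_\ell-\kappa_\ell\,\partial_j\Phi_{\ell-1}).
$$
Its off-diagonal entries are nonpositive, by (4.2). Its column sums telescope, and (4.1) gives
$$
\sum_{\ell=1}^hA_{\ell j}=\partial_j\Phi_h-\lambda_1\kappa_1\,\partial_j\Phi_0>0.
$$
Thus $A_{jj}>\sum_{\ell\ne j}|A_{\ell j}|$ for every $j$, and $A$ is invertible.

Suppose that the derivatives of $\Phi_1,\dots,\Phi_h$ vanish in a direction $v$. Then so does the derivative of $\Phi_0=1-\Phi_1-\dots-\Phi_h$. It follows that $Av=0$, and so $v=0$.

*The map is proper.* By (2.5) and dominated convergence, $\Phi_\ell\to0$ as $T_\ell\to0$, and $\Phi_{\ell-1}\to0$ as $T_\ell\to\infty$. Both limits are uniform in the other timers. Compact subsets of $\Delta$ therefore have compact preimages.

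We conclude by Hadamard's theorem (see [10]): a proper $C^1$ local diffeomorphism from a connected manifold to a connected, simply connected manifold is a diffeomorphism. ∎

### 4.2. The two phases

*Proof of Theorem 3.2.* Fix one of the triples $(T_1,T_2,H)$ in (3.2). Fix also a number $\eta$ with $0<\eta<\min(1/2000,\varepsilon/7)$.

(i) Consider the square of points $(x_1,x_2)$ with $|x_\ell-T_\ell|\le\eta$. On this square, $x_1$ stays away from the atoms $0,1,5$, and $x_2$ and $x_1+x_2$ stay in a compact subset of $(1,5)$. As $\nu\to\infty$, the hit probability in Proposition 2.1(b) therefore converges uniformly to $H$. The map (2.3) converges uniformly to
$$
(x_1,x_2)\longmapsto\bigl((1-H)\Gamma(x_1)+Hx_1/6,\ \ H(x_2+1)/6\bigr).
$$
Each coordinate of this limit is a strictly increasing function of the corresponding variable alone. Its value at the center of the square is $(7/30,1/3)$. For large $\nu$, the function $\Phi_\ell-m_\ell$ thus has opposite signs on the two sides $x_\ell=T_\ell\pm\eta$. The Poincaré–Miranda theorem gives a solution in the square.

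(ii) We attach an ideal outcome to each request, using only the past gaps of the requested item. We then prove by induction that the cache produces almost all of these outcomes.

Call a gap *short*, *medium* or *long* according as it lies in $[0,1/2)$, $[1/2,3)$ or $[3,\infty)$. Call it *typical* if it is within $\eta$ of $0$, $1$ or $5$. The *ideal label* of a request depends on the preceding gap as follows.

- After a short gap it is "hit".
- After a long gap it is "miss".
- After a medium gap it is "hit" in the high phase. In the low phase it is the ideal label of the item's previous request.

A request is *regular* if all the gaps before it, back to and including the most recent gap that is not medium, are typical. As $\nu\to\infty$, the probability that a request is regular tends to $1$. The probability that its ideal label is "hit" tends to $H$. At a fixed time, the label and the regularity of an item's last request are independent of its age.

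Let $\mathcal G$ be the event that the following two statements hold.

(G1) For all $t\in[0,e^{cn}+1]$ and $x\ge0$, the fraction of items with age at most $x$ and last ideal label "hit" is within $\eta$ of $H\Gamma(x)$. The corresponding fraction for "miss" is within $\eta$ of $(1-H)\Gamma(x)$. The fraction of items whose last request is irregular is at most $\eta$.

(G2) For every integer $0\le j\le e^{cn}$, the number of requests in $(j,j+1]$ is within $\eta n$ of $n/2$. The number with ideal label "hit" is within $\eta n$ of $Hn/2$, and at most $\eta n$ are irregular.

Take $\nu$ so large that the expectations of these quantities, per item, are within $\eta/10$ of their limits. Consider a time grid of mesh $\eta/10$. At a given grid point, the fractions in (G1) are within $\eta/10$ of their expectations, except with exponentially small probability. This follows from Hoeffding's inequality at finitely many values of $x$ and from monotonicity in $x$.

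With the same exception, at most $\eta n/10$ items are requested before the next grid point. The other items only age by at most $\eta/10$ in the meantime, so the bounds in (G1) extend between grid points.

The counts in (G2) are sums of $n$ independent, identically distributed variables with an exponential moment. They too are exponentially concentrated. A union bound gives $\mathbb P(\mathcal G)\ge1-e^{-cn}$ for some $c>0$ and all large $n$.

*The initial state.* The *actual label* of an item is the outcome of its last request. At time $0$, declare it equal to the ideal label. Put the $M_2$ youngest items labeled "hit" in list $2$, in order of age. If there are too few such items, which does not happen on $\mathcal G$, choose any state.

To each remaining item, with last request at time $r<0$, assign an *entry time* into list $1$. It equals $r$ if the label is "miss", and $(r+T_2)\wedge0$ if the label is "hit". Put the $M_1$ items with the latest entry times in list $1$, in that order, breaking ties arbitrarily. After time $0$, update an item's entry time whenever it enters list $1$.

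The rules of the cache preserve two properties.

- List $2$ consists of the $M_2$ youngest items with actual label "hit", in order of age.
- Among the other items, list $1$ consists of $M_1$ items with the latest entry times, in order of entry.

*The induction.* We claim that, on $\mathcal G$, every regular request in $(0,e^{cn}+1]$ has its ideal outcome. Suppose that this holds for all requests before time $t$. At all times before $t$, the first two estimates of (G1) then hold for the actual labels, with $2\eta$ in place of $\eta$.

At any such time, let $A$ be the age of the last item of list $2$. Since $M_2/n=H\Gamma(T_2)$, we get $|H\Gamma(A)-H\Gamma(T_2)|\le2\eta$. The function $H\Gamma$ has slope at least $1/12$ on $[0,5]$, so
$$
|A-T_2|\le24\eta. \tag{4.3}
$$
In particular, every item labeled "hit" and not in list $2$ entered list $1$ at an age within $24\eta$ of $T_2$. This also holds for the entry times assigned at time $0$.

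Now count the items that are in list $2$, together with the other items whose entry time is at most $x$ units in the past. These are the items labeled "miss" of age at most $x$, and a set of items labeled "hit". That set contains all those of age at most $x+T_2-24\eta$, and none of age greater than $x+T_2+24\eta$. As $\Gamma$ is $\frac13$-Lipschitz, the fraction counted is within $4\eta+8\eta$ of
$$
\Psi(x)=(1-H)\Gamma(x)+H\,\Gamma(x+T_2).
$$
The function $\Psi$ is continuous, has slope at least $1/6$ on $[0,2]$, and satisfies $\Psi(T_1)=(M_1+M_2)/n$. Let $B$ be the time elapsed since the entry of the last item of list $1$. It follows that
$$
|B-T_1|\le72\eta. \tag{4.4}
$$
The bounds (4.3) and (4.4) also hold at $t-$.

Suppose that a regular request arrives at time $t$, after a gap $X$.

- If the gap is short, then $X<A\wedge B$. The request is a hit.
- If the gap is long, then $X\ge5-\eta>T_2+24\eta+B$. The request is a miss.
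- If the gap is medium, the item's previous request is regular, so its actual and ideal labels agree. If that label is "hit", then $X<A$ and the new request is a hit. If it is "miss", the outcome is decided by comparing $X$ with $B$. Since $|T_1-1|=1/15>73\eta$, we have $X<B$ in the high phase and $X>B$ in the low phase.

In every case the outcome is the ideal one. This proves the claim.

By (G2), the proportion of hits in each unit interval differs from $H$ by at most $3\eta/(\frac12-\eta)<\varepsilon$. ∎

### 4.3. A law of large numbers uniform over environments

For Theorems 3.3 and 3.4, we regard the cache as an environment through which each item travels. This environment depends on all the requests. We therefore prove a law of large numbers that holds for all environments simultaneously.

Fix $K,\delta>0$. An *environment* is a family $D=(D_1,\dots,D_h)$ of nondecreasing maps of $[0,\infty]$ into itself such that $D_\ell(s)\ge s+\delta$.

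Let $\omega\subset(0,K]$ be a finite set of request times. A *test item* starts at level $0$. A request makes it enter level $(\ell+1)\wedge h$ from level $\ell$. Having entered level $\ell\ge1$ at time $s$, it drops to level $\ell-1$ at time $D_\ell(s)$, unless it is requested in $(s,D_\ell(s)]$. Write $L(D,\omega,t)$ for its level at time $t$. When $\omega$ is a Poisson process of rate $p$, put
$$
F_\ell^D(p,t)=\mathbb P\bigl(L(D,\omega,t)<\ell\bigr).
$$

**Lemma 4.2.** *The level $L(D,\omega,t)$ is nondecreasing in the set $\omega$.*

*Proof.* Order the states by level and then, within a positive level, by entry time, later entries being higher. Between requests, the order of two states is preserved. Indeed, each $D_\ell$ is nondecreasing, and a demoted item enters its new level at the current time. A common request also preserves the order. An additional request can only raise a state. ∎

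The next lemma supplies a bracketing argument of the Glivenko–Cantelli type. Divide $(0,K]$ into $N$ half-open cells of equal length.

**Lemma 4.3.** *For each $N$, the pairs $(D,t)$ with $t\le K$ can be divided into finitely many classes. Each class has a family of* clean *sets $\omega$ with the following properties.*

(a) *A clean set has at most one point in each cell. Among sets with at most one point in each cell, being clean depends only on the set $S(\omega)$ of occupied cells.*

(b) *For clean $\omega$, the level $L(D,\omega,t)$ depends only on $S(\omega)$ and on the class of $(D,t)$.*

(c) *A Poisson process of rate $p$ fails to be clean with probability at most $C(p+p^2)/N$, where $C$ depends only on $h$ and $K$.*

*Proof.* Consider the nondecreasing maps
$$
E=D_k\circ D_{k+1}\circ\dots\circ D_\ell,\qquad 1\le k\le\ell\le h.
$$
An item sent to level $\ell$ at time $s$, and not requested again, drops below level $k$ at time $E(s)$. Hence $L(D,\omega,t)$ is determined by the number of requests up to time $t$ and by two kinds of comparisons. These are $s'\le E(s)$, for requests $s<s'$, and $t<E(s)$, for requests $s$.

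Put $c(x)=\lceil Nx/K\rceil\wedge(N+1)$. The class of $(D,t)$ records $c(t)$ and, for each $E$, the integers
$$
e_j=c(E(jK/N))\quad(0\le j\le N),\qquad e_*=c(\inf\{s:E(s)>t\}).
$$
Call a pair of cells $(j,j')$ *bad* if $j=j'$, or if $e_{j-1}\le j'\le e_j$ for some $E$. Call $\omega$ clean if no two of its points occupy a bad pair, and none lies in the cell $c(t)$ or in one of the cells $e_*$. Properties (a) and (b) follow from the monotonicity of the maps $E$.

Each $E$ contributes at most $\sum_j(e_j-e_{j-1}+1)\le2N+1$ bad pairs. A given pair is occupied by two points with probability at most $(pK/N)^2$. There are at most $h^2+1$ forbidden cells, each occupied with probability at most $pK/N$. This proves (c). ∎

**Proposition 4.1.** *Let $\omega_1,\dots,\omega_n$ be independent Poisson processes whose rates satisfy Definition 3.1. Let $b_1,\dots,b_n\in[0,1]$ be deterministic. Then, in probability,*
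$$
\sup_{D,\ t\le K,\ \ell}\ \Bigl|\frac1n\sum_{i=1}^nb_i\Bigl(\mathbf 1_{\{L(D,\omega_i,t)<\ell\}}-F^D_\ell(p_i,t)\Bigr)\Bigr|\longrightarrow0.
$$

*Proof.* Fix $N$ and choose a representative of each class in Lemma 4.3. For the finitely many representatives, the convergence follows from independence.

Replacing $(D,t)$ by its representative changes the $i$th indicator only if $\omega_i$ is not clean. The average therefore changes by at most the fraction of unclean $\omega_i$ plus the expectation of that fraction. With probability tending to $1$, the supremum is thus at most
$$
2\int\Bigl(1\wedge\frac{C(p+p^2)}N\Bigr)P(dp)+o(1).
$$
Let $N\to\infty$. ∎

We also need to know how $F^D_1$ depends on the rate. We use the following inequality [11, Theorem 2.38]. Let $\mathcal A$ be an increasing event in finitely many independent bits, each equal to $1$ with probability $q$. Then
$$
\mathbb P_{q^\gamma}(\mathcal A)\le\mathbb P_q(\mathcal A)^\gamma\qquad\text{for all }\gamma\ge1.
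$$

**Lemma 4.4.** *For every $D$ and $t$, the function $p\mapsto F_1^D(p,t)^{1/p}$ is nonincreasing.*

*Proof.* Let $\mathcal S$ be the family of sets of cells that are contained in $S(\omega')$ for some $\omega'$ with $L(D,\omega',t)=0$. If $L(D,\omega,t)=0$, then $S(\omega)\in\mathcal S$.

The converse holds for clean $\omega$. To see this, thin the corresponding $\omega'$ to one point in each cell of $S(\omega)$, and apply Lemmas 4.2 and 4.3(a),(b). Consequently,
$$
|F^D_1(p,t)-\mathbb P(S(\omega)\in\mathcal S)|\le C(p+p^2)/N.
$$

The event $\{S(\omega)\in\mathcal S\}$ is increasing in the indicators that the cells are empty. These are independent bits with parameter $e^{-pK/N}$. Applying the quoted inequality and letting $N\to\infty$ gives $F_1^D(\gamma p,t)\le F^D_1(p,t)^\gamma$. ∎

We now return to caches with limit $(P,m)$, observed on $[0,K]$. Let $\theta_\ell(t)$ be the time at which the last item of list $\ell$ at time $t$ most recently entered that list. Items present since the start are given entry time $0$. The function $\theta_\ell$ is nondecreasing and right continuous. Set
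$$
D_\ell(s)=\inf\{t\le K:\theta_\ell(t)>s\},\qquad \delta=\frac{\min_{\ell\ge1}m_\ell}{4\mu}, \tag{4.5}
$$
with $\inf\emptyset=\infty$. For $t\le K$, we have $D_\ell(s)>t$ if and only if $s\ge\theta_\ell(t)$.

In a move-to-front list, an item forgets its initial position at its first request; this is used in [5] and [1]. Here the same role is played by a *burst*, meaning $h$ requests for one item within a time less than $\delta$. Let $\rho(p,t)$ be the probability that an item of rate $p$ has no burst in a given interval of length $t$. Put $\bar\rho(t)=\int\rho(p,t)\,P(dp)$. Both quantities decrease to $0$ as $t\to\infty$.

**Corollary 4.1.** *Fix $0<K_0\le K$ and deterministic weights $b_i\in[0,1]$. With probability tending to $1$, uniformly in the initial state, (4.5) defines an environment, and*
$$
\Bigl|\frac1n\sum_{i=1}^nb_i\Bigl(\mathbf 1_{\{L_i(t)<\ell\}}-F^D_\ell(p_i,t)\Bigr)\Bigr|\le\bar\rho(K_0)+o(1)
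$$
*for all $t\in[K_0,K]$ and all $\ell$.*

*Proof.* Each request makes at most one item enter a given list. Thus $\theta_\ell(t)>s$ requires at least $M_\ell$ requests in $(s,t]$. With probability tending to $1$, every interval of length $\delta$ in $[0,K]$ contains at most $(2\mu\delta+o(1))n<M_\ell$ requests. On this event, $D_\ell(s)\ge s+\delta$.

Each list is ordered by entry time. An item that enters list $\ell$ at a time $s>0$ and is not requested therefore leaves it at time $D_\ell(s)$. So every item obeys the rules of the test item from its first request onward.

At the end of a burst, the item and the test item with the same requests both enter level $h$. They coincide from then on. The fraction of items with no burst in $(0,K_0]$ converges in probability to $\bar\rho(K_0)$. Proposition 4.1 now gives the result. ∎

In both remaining proofs, the Markov property at time $t_n-K$ allows us to work at a large fixed time $K$, provided that our estimates are uniform in the initial state. We work on the events given by Corollary 4.1.

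*Proof of Theorem 3.3.* Write $P=\alpha_p\delta_p+\alpha_{p'}\delta_{p'}$. For $r\in\{p,p'\}$ and $0\le\ell\le h+1$, put
$$
F^*_\ell(r)=\sum_{k<\ell}\pi_k(r,T),\qquad u_\ell(r,t)=\alpha_r\bigl(F^D_\ell(r,t)-F^*_\ell(r)\bigr).
$$
Then $u_0=u_{h+1}=0$.

Choose $R>\delta$ such that $\rho(r,R)\le m_0/2$ for both rates. Let $0<\varepsilon<m_0/2$, and choose $K_0\geq R+1$ with $\bar\rho(K_0)<\varepsilon$. The list sizes are fixed and $\Phi(T)=m$. For large $n$, Corollary 4.1 with $b_i=1$ therefore gives
$$
|u_\ell(p,t)+u_\ell(p',t)|\le\varepsilon,\qquad K_0\le t\le K. \tag{4.6}
$$

Fix such a $t$ and $1\le\ell\le h$. Put $\theta=\theta_\ell(t)$ and $\tau=t-\theta$. Since $D_\ell(s)\ge s+\delta$, we have $\tau\ge\delta$. A test item with a burst in $(\theta,t]$ has level at least $\ell$ at time $t$, so $F_\ell^D(r,t)\le\rho(r,\tau)$. On the other hand, (4.6) gives $\sum_r\alpha_rF^D_\ell(r,t)>m_0/2$. Hence $\tau\le R$.

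There are two ways for a test item to have level less than $\ell$ at time $t$.

- It has no request in $[\theta,t]$, and its level at $\theta-$ is at most $\ell$.
- Its last request occurs in $[\theta,t]$ and finds it at a level less than $\ell-1$.

Consequently,
$$
F^D_\ell(r,t)=e^{-r\tau}F^D_{\ell+1}(r,\theta-)+\int_\theta^tre^{-r(t-s)}F^D_{\ell-1}(r,s)\,ds.
$$
By (2.2), $F^*_\ell=e^{-rT_\ell}F^*_{\ell+1}+(1-e^{-rT_\ell})F^*_{\ell-1}$. Subtracting gives
$$
\begin{aligned}
u_\ell(r,t)={}&e^{-r\tau}u_{\ell+1}(r,\theta-)+\int_\theta^tre^{-r(t-s)}u_{\ell-1}(r,s)\,ds\\
&+\alpha_r\bigl(e^{-r\tau}-e^{-rT_\ell}\bigr)\bigl(F^*_{\ell+1}(r)-F^*_{\ell-1}(r)\bigr).
\end{aligned} \tag{4.7}
$$

Define
$$
V_\ell(t)=\max_r\sup_{t\le s\le K}|u_\ell(r,s)|,\qquad V=\max_\ell V_\ell .
$$
These functions are nonincreasing and bounded by $1$. Put $R'=R+1$ and $\beta=1-e^{-(p\wedge p')\delta}$. In (4.7), the weight of the integral is $1-e^{-r\tau}\ge\beta$. The sum of the first two terms therefore has absolute value at most
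$$
B=(1-\beta)V(t-R')+\beta V_{\ell-1}(t-R').
$$

The last term of (4.7) has the same sign for both rates. If it is nonpositive, then $u_\ell(r,t)\le B$ for both rates, and (4.6) gives $u_\ell(r,t)\ge-B-\varepsilon$ for both rates. The other case is symmetric. It follows that
$$
V_\ell(t)\le\varepsilon+(1-\beta)V(t-R')+\beta V_{\ell-1}(t-R'),\qquad t\ge K_0.
$$

Since $V_0=0$, induction on $\ell$ gives
$$
V_\ell(t)\le\ell\varepsilon+(1-\beta^\ell)V(t-\ell R'),\qquad t\ge K_0+\ell R'.
$$
Thus $V(t)\le h\varepsilon+(1-\beta^h)V(t-hR')$ for $t\ge K_0+hR'$. Iterating,
$$
V(K)\le h\varepsilon\beta^{-h}+(1-\beta^h)^{\lfloor(K-K_0)/(hR')\rfloor}.
$$
Neither $\beta$ nor $R'$ depends on $\varepsilon$ or $K$. The right side can therefore be made arbitrarily small by taking first $\varepsilon$ small and then $K$ large. To finish, apply Corollary 4.1 with $b_i=\mathbf 1_{\{p_i=r\}}$. ∎

*Proof of Theorem 3.4.* Put $f(p)=F^D_1(p,K)$. By Lemma 4.4, there is a $p_0\in[0,\infty]$ such that $f(p)\ge e^{-pT_0}$ for $p<p_0$, and $f(p)\le e^{-pT_0}$ for $p>p_0$. For every $b>0$, we thus have
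$$
(p\wedge b-p_0\wedge b)\bigl(f(p)-e^{-pT_0}\bigr)\le0.
$$
Integrating gives
$$
\int(p\wedge b)\bigl(f(p)-e^{-pT_0}\bigr)P_n(dp)\le b\,\Bigl|\int\bigl(f(p)-e^{-pT_0}\bigr)P_n(dp)\Bigr|.
$$

Exactly $M_0$ items are outside the cache, and $M_0/n\to m_0=\int e^{-pT_0}P(dp)$. By Corollary 4.1 with $K_0=K$ and $b_i=1$, the right side is at most $b\bar\rho(K)+o(1)$. A second application, with $b_i=(p_i\wedge b)/b$, yields
$$
\frac1n\sum_ip_i\mathbf 1_{\{L_i(K)=0\}}\le\int pe^{-pT_0}P(dp)+\int(p-b)^+P(dp)+2b\bar\rho(K)+o(1)
$$
with probability tending to $1$. Here we used the convergence of the means of $P_n$.

The left side is bounded by the mean of $P_n$, so we may take expectations. Letting $n$, then $K$, and then $b$ tend to infinity proves (3.1). ∎

## 5. Concluding remarks

For a single LRU list, the expected occupancy increases with the only timer, whatever the request processes are. With several lists, the behavior of the timer equations depends on the traffic. Under Poisson requests, the items are ordered by a single parameter, and Lemma 4.1 turns this order into uniqueness. Under renewal requests, a small change of $T_1$ can turn many misses into hits, and this feedback can sustain a second phase.

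Theorem 3.2 does not say which phase, if either, carries the stationary law. That is a large deviation question, and the equations (2.1) do not answer it. The example also relies on a gap law with a sharp peak. We do not know whether uniqueness persists for gap laws with decreasing hazard rate.

For Poisson requests, the main remaining question is steady-state exactness with three or more distinct rates. Theorem 3.1 excludes multiple equilibria, and Theorem 3.4 bounds the miss probability whatever the long-run behavior is. Neither excludes persistent oscillations of the quantities $t-\theta_\ell(t)$. The recursion (4.7) holds for any number of rates. With more than two, however, the capacity constraint no longer makes the deviation of one class determine that of the others, and the maximum principle used for Theorem 3.3 does not close.
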